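\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}

\begin{document}


\title[The Muckenhoupt--Wheeden inequality]
{A characterization of the Muckenhoupt--Wheeden inequality for
fractional integrals on spaces of homogeneous type}
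\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an unbounded space of homogeneous type with a reverse doubling
measure, $0<\eta<1$ and $1<p<\infty$, we characterize the Borel
measures $w$ such that the fractional integral $I_\eta$ is controlled
in $L^p(w)$ by the fractional maximal operator $M_\eta$. Muckenhoupt
and Wheeden proved that $A_\infty$ weights have this property. We show
that it is equivalent to a condition of $A_\infty$ type in which the
mass of a ball is replaced by its mass with a tail, and sets are
measured by a Hausdorff content whose dimension is strictly larger than
the order of the singularity of the kernel. The same condition
characterizes the weighted Wolff inequality. Our results are new even
in the Euclidean case. The proof uses adjacent dyadic grids, the
Calder\'on--Zygmund decomposition, and a norm version of the argument
behind Welland's inequality.
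\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the comparison, in weighted norms, of
fractional integrals with fractional maximal functions. Given a space
of homogeneous type $(X,d,\mu)$ and $0<\eta<1$, for $f\geq 0$ let
\[
I_\eta f(x)=\int_X \frac{f(y)}{\mu(B(x,d(x,y)))^{1-\eta}}\,d\mu(y),
\qquad
M_\eta f(x)=\sup_{B\ni x}\frac{1}{\mu(B)^{1-\eta}}\int_B f\,d\mu .
\]
On $\R^n$ these are, up to constants, the Riesz potential and the
fractional maximal function of order $\alpha=n\eta$. We always have
$M_\eta f\leq CI_\eta f$. The opposite inequality is false pointwise,
but in 1974 Muckenhoupt and Wheeden~\cite{MW} proved that on $\R^n$
\begin{equation}\label{eq:MW}
\int (I_\eta f)^p\,dw\leq C\int (M_\eta f)^p\,dw
\end{equation}
whenever $w$ is an $A_\infty$ weight. This inequality has become a
basic tool in the theory of weights and in nonlinear potential theory:
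see~\cite{Adams,AH}. Some hypothesis on $w$ is needed. For example,
\eqref{eq:MW} fails on $\R^n$ for every non-zero finite measure, and
for general pairs of weights the two operators behave quite differently
(see~\cite[Remark~5.5]{BMOPR}).

A natural problem is to find all the measures $w$ for which
\eqref{eq:MW} holds. P\'erez~\cite{Perez} showed that $A_\infty$ can be
replaced by a weaker condition, in which the size of a set is measured
by a Hausdorff content of dimension greater than $n-\alpha$. P\'erez and
Wheeden~\cite{PW} extended conditions of this kind to spaces of
homogeneous type. These conditions are sufficient but not necessary,
and to the best of our knowledge no characterization has been given,
even on the real line. The parallel problem for the Hilbert transform
was raised by Muckenhoupt~\cite{Muck}. He found a necessary condition,
$C_p$, in which the mass of an interval is replaced by an integral with
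a tail. Sawyer~\cite{Sawyer} proved that the stronger condition $C_q$,
$q>p$, is sufficient. For later work see~\cite{Canto,Lerner}.

We solve the problem for fractional integrals for all $1<p<\infty$. The
answer combines the contents of P\'erez with the tails of Muckenhoupt.
Given a ball $B$, a set $E$ and $0<\beta\leq1$, let
\begin{gather*}
T(B)=\sum_{j\geq 0}
\left(\frac{\mu(B)}{\mu(2^jB)}\right)^{(1-\eta)p}w(2^jB),\\
\cH^\beta(E)=\inf\Big\{\sum_i\mu(B_i)^\beta: E\subset\bigcup_i B_i\Big\},
\end{gather*}
where the infimum is over countable coverings by balls. We say that $w$
has finite tails if $T(B)<\infty$ for one ball, and so for every ball.
If it does not, then the righthand side of \eqref{eq:MW} is infinite
unless $f=0$ a.e., and there is nothing to prove. The remaining
definitions are in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $(X,d,\mu)$ be an unbounded reverse doubling space. Given
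$0<\eta<1$ and $1<p<\infty$, let $w$ be a Borel measure with finite
tails. Then the following are equivalent.
\begin{enumerate}
\item There exists $C$ such that \eqref{eq:MW} holds for all $f\geq0$.

\item There exists $C$ such that for all $f\geq 0$,
\[
\sup_{\lambda>0}\lambda^p\,w(\{I_\eta f>\lambda\})
\leq C\int_X(M_\eta f)^p\,dw .
\]

\item There exist $1-\eta<\beta\leq 1$, $\varepsilon>0$ and $C$ such
that for every ball $B$ and every Borel set $E\subset B$,
\begin{equation}\label{eq:content}
w(E)\leq C\left(\frac{\cH^\beta(E)}{\mu(B)^\beta}\right)^{\varepsilon}T(B).
\end{equation}

\item There exist $\delta>0$ and $C$ such that for every ball $B$, of
radius $r_B$,
\begin{equation}\label{eq:energy}
\int_B\int_0^{r_B}
\left(\frac{w(B(x,t))}{\mu(B(x,t))^{1-\eta}}\right)^{\delta}
\frac{dt}{t}\,dw(x)
\leq C\left(\frac{T(B)}{\mu(B)^{1-\eta}}\right)^{\delta}T(B).
\end{equation}
\end{enumerate}
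\end{theorem}

We do not assume that $w$ is doubling or absolutely continuous. Two
features of the theorem should be noted. First, the tail in
\eqref{eq:content} has the same exponent $p$ as the norm. A result with
a loss in this exponent could not be a characterization, since
\eqref{eq:MW} may hold for $p$ and fail for every larger exponent
(Example~\ref{ex:holes}). Second, the inequality improves itself: it
forces $w$ to have dimension bounded away from the order of the
singularity of the kernel. In the Euclidean case this reads as follows,
where $\cH^D_\infty$ is the usual $D$-dimensional Hausdorff content.

\begin{cor}\label{cor:euclid}
Given $0<\alpha<n$ and $1<p<\infty$, let $w$ be a Borel measure on
$\R^n$ such that $\int(1+|x|)^{-(n-\alpha)p}\,dw<\infty$. Then
\eqref{eq:MW} holds for the Riesz potential of order $\alpha$ if and
only if there exist $n-\alpha<D\leq n$, $\varepsilon>0$ and $C$ such
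that for every ball $B(x_0,r)$ and every Borel set
$E\subset B(x_0,r)$,
\[
w(E)\leq C\left(\frac{\cH^D_\infty(E)}{r^D}\right)^{\varepsilon}
\int_{\R^n}\left(1+\frac{|x-x_0|}{r}\right)^{-(n-\alpha)p}dw(x).
\]
\end{cor}

Our method also applies to nonlinear potentials. Given a measure $\nu$
and $0<q<\infty$, define
\[
W_{\eta,q}\nu(x)=\left(\int_0^\infty
\left(\frac{\nu(B(x,t))}{\mu(B(x,t))^{1-\eta}}\right)^q
\frac{dt}{t}\right)^{1/q},
\]
and let $W_{\eta,\infty}\nu=M_\eta\nu$. Then $W_{\eta,1}\nu$ is
comparable to $I_\eta\nu$, and on $\R^n$ the function
$(W_{\eta,q}\nu)^q$ is a Wolff potential.

\begin{theorem}\label{thm:wolff}
With the hypotheses of Theorem~\textup{\ref{thm:main}}, fix
$0<q_1<q_2\leq\infty$. Then there exists $C$ such that for all measures
$\nu$,
\begin{equation}\label{eq:wolff}
\|W_{\eta,q_1}\nu\|_{L^p(w)}\leq C\|W_{\eta,q_2}\nu\|_{L^p(w)}
\end{equation}
if and only if $w$ satisfies condition \textup{(3)} of
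Theorem~\textup{\ref{thm:main}}.
\end{theorem}

When $q_1=1$ and $q_2=p$, \eqref{eq:wolff} is the weighted form of
Wolff's inequality~\cite{HW}. Sufficient conditions of $A_\infty$ type
for inequalities of this kind can be found in~\cite{Adams,HJ}.

\begin{remark}
We do not obtain a characterization when $0<p\leq 1$. The answer there
must be different: condition (3) is not necessary when $p=1$
(Example~\ref{ex:p1}).
\end{remark}

Our approach to sufficiency comes from the work of Cruz-Uribe and
Shukla~\cite{CS} on variable Lebesgue spaces. They pass to the adjacent
dyadic grids of Hyt\"onen and Kairema~\cite{HK} and take
Calder\'on--Zygmund decompositions at geometrically increasing heights.
To treat $I_\eta$ they extend the inequality of Welland~\cite{Welland},
which bounds the potential by the geometric mean of two maximal
functions of different orders. We use the same decomposition, but we
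must compare $I_\eta$ with the maximal function of the \emph{same}
order. We therefore take the geometric mean in norm rather than
pointwise. We split the potential into a two-parameter family of pieces
and estimate each piece twice, once by $M_\eta f$ and once by the
potential itself. As in~\cite{Sawyer}, the tails produce a
Marcinkiewicz integral. The new point is a packing property of our
cubes (Lemma~\ref{lem:packing}) that controls this integral with no
loss in the exponent.

For necessity, we test the inequality on a truncation of $w$ itself. We
then show that the $(1-\eta)$-dimensional density of $w$ must decay
geometrically in the scale. One step, Lemma~\ref{lem:rise}, is similar
in spirit to the reverse H\"older inequality for $C_p$
weights~\cite{Canto}.

\medskip

The paper is organized as follows. Section~\ref{sec:prelim} contains
definitions and some elementary estimates. We prove the sufficiency of
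\eqref{eq:content} in Section~\ref{sec:suff}. In Section~\ref{sec:nec}
we prove its necessity and complete the proofs of
Theorems~\ref{thm:main} and~\ref{thm:wolff};
Corollary~\ref{cor:euclid} is a special case of the first.
Section~\ref{sec:examples} contains three examples.

The letters $C$ and $c$ denote positive constants that may vary from one
occurrence to the next. They may depend on $X$, on the exponents, and on
the constants in the hypotheses, but not on the ball, the scale or the
function under consideration. We write $A\approx A'$ if
$cA\leq A'\leq CA$. To shorten formulas we put
\[ s=1-\eta . \]

\section{Preliminary results}\label{sec:prelim}

\subsection*{Spaces of homogeneous type}
All measures are positive Borel measures that are finite on balls. Balls
are open and come with a specified center $x_B$ and radius $r_B$.

\begin{defin}
A metric space $(X,d)$ with a measure $\mu$ that is positive on balls is
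an unbounded reverse doubling space if there exist
$0<\kappa_1\leq\kappa_2$ and $C_0\geq1$ such that for all $x\in X$ and
$0<r\leq R<\infty$,
\begin{equation}\label{eq:RD}
C_0^{-1}\Big(\frac rR\Big)^{\kappa_2}\leq
\frac{\mu(B(x,r))}{\mu(B(x,R))}\leq C_0\Big(\frac rR\Big)^{\kappa_1}.
\end{equation}
\end{defin}

The first inequality says that $\mu$ is doubling. We work with a metric
for convenience. By a theorem of Mac\'ias and Segovia~\cite{MS} every
quasi-metric is equivalent to a power of a metric, and such a change
alters the quantities in our theorems only by bounded factors.

We will use the following result of Hyt\"onen and
Kairema~\cite[Section~4]{HK}, which builds on the construction of
Christ~\cite{Christ}.

\begin{theorem}\label{thm:dyadic}
There exist $b>1$, $C_1\geq 1$ and finitely many families of Borel sets
$\D^t=\bigcup_{g\in\Z}\D^t_g$, $1\leq t\leq K$, with the following
properties.
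\begin{enumerate}
\item Each $\D^t_g$ is a countable partition of $X$, and $\D^t_{g+1}$
refines $\D^t_g$.
\item If $Q\in\D^t_g$ and $\ell(Q)=b^{-g}$, then there is a point $x_Q$
such that
\[
B(x_Q,C_1^{-1}\ell(Q))\subset Q\subset B_Q:=B(x_Q,C_1\ell(Q)).
\]
\item Every ball of radius $r$ is contained in a cube $Q$, from one of
the grids $\D^t$, such that $C_1^{-1}r\leq\ell(Q)\leq C_1r$.
\end{enumerate}
\end{theorem}

We regard cubes of different generations as different, even if they
coincide as sets. The ancestors of $Q$ are the cubes of earlier
generations of the same grid that contain it. By \eqref{eq:RD},
$\mu(Q)\approx\mu(B(x,\ell(Q)))$ for $x\in Q$. Hence, if $Q'$ lies $n$
generations below $Q$, then
\begin{equation}\label{eq:gen}
c\,b^{-\kappa_2n}\mu(Q)\leq\mu(Q')\leq C\,b^{-\kappa_1n}\mu(Q).
\end{equation}
Moreover, a ball of radius comparable to $b^{-g}$ meets at most $C$
cubes of $\D^t_g$.

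\subsection*{Fractional operators}
For a measure $\nu$, define $I_\eta\nu$ and $M_\eta\nu$ by replacing
$f\,d\mu$ with $d\nu$. For $j\in\Z$, $x\in X$ and a cube $Q$, let
\[
B_j(x)=B(x,2^{-j}),\quad h_j(x)=\mu(B_j(x))^s,\quad
a_j(x)=\frac{\nu(B_j(x))}{h_j(x)},\quad a_Q=\frac{\nu(Q)}{\mu(Q)^s}.
\]
For $l\in\Z$, let $\D^t(l)$ be the set of cubes in $\D^t$ with
$\ell(Q)\geq C_1^{-1}2^{-l}$.

\begin{lemma}\label{lem:discrete}
Fix $0<q<\infty$. Then, pointwise on $X$:
\begin{enumerate}
\item $(W_{\eta,q}\nu)^q\approx\sum_ja_j^q$, \
$I_\eta\nu\approx\sum_ja_j$, \ and \ $M_\eta\nu\approx\sup_ja_j$;
\item $\sum_{j\leq l}a_j^q\approx\sum_t\sum_{Q\in\D^t(l)}a_Q^q\chi_Q$,
uniformly in $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The estimates for $W_{\eta,q}$ and $M_\eta$ follow from doubling. By
\eqref{eq:RD}, the sum of $h_j(x)^{-1}$ over those $j$ with
$y\in B_j(x)$ is comparable to $\mu(B(x,d(x,y)))^{-s}$. Integrating in
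$y$ gives the estimate for $I_\eta$.

To prove (2), note that each ball $B_j(x)$, $j\leq l$, is contained in a
cube of comparable size in some $\D^t(l)$. Conversely, each cube in
$\D^t(l)$ that contains $x$ is contained in a ball $B_j(x)$, $j\leq l$,
of comparable size. Both correspondences are at most $C$ to one.
\end{proof}

\subsection*{Tails}
For a ball $B$, let $V_B(x)=\mu\big(B(x,r_B+d(x,x_B))\big)$.

\begin{lemma}\label{lem:tail}
Let $B$ be a ball.
\begin{enumerate}
\item $\displaystyle T(B)\approx\int_X
\Big(\frac{\mu(B)}{V_B(x)}\Big)^{sp}\,dw(x)$.
\item If $r_{B'}\approx r_B$ and $d(x_B,x_{B'})\leq Cr_B$, then
$T(B')\approx T(B)$. In particular, $w(B')\leq CT(B)$.
\item For any measure $\nu$, $M_\eta\nu\geq\nu(B)V_B^{-s}$. If $\nu$ is
carried by $B$ and $M_\eta\nu\leq1$, then
$\int(M_\eta\nu)^p\,dw\leq CT(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:RD}, the sum of $\mu(2^jB)^{-sp}$ over the $j\geq0$ with
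$x\in2^jB$ is comparable to its first term, and so to $V_B(x)^{-sp}$.
This gives (1), and (2) follows since $V_B\approx V_{B'}$. The first
claim in (3) holds because $B\subset B(x,r_B+d(x,x_B))$.

For the second, note that $\nu(B)\leq\mu(B)^s$. If $x\notin 2B$, then
any ball that contains $x$ and meets $B$ has measure at least $cV_B(x)$.
If $x\in2B$, then $V_B(x)\approx\mu(B)$. In either case
$M_\eta\nu(x)\leq C(\mu(B)/V_B(x))^s$, and we apply (1).
\end{proof}

The next lemma justifies the absorption arguments below.

\begin{lemma}\label{lem:finite}
Fix $0<q<\infty$ and let $\nu$ be carried by a ball. Then for each $l$
there is a constant $C(\nu,l)$ such that
$\sum_{j\leq l}a_j^q\leq C(\nu,l)(M_\eta\nu)^q$. If $w$ has finite tails
and $f\geq0$ is bounded with bounded support, then $M_\eta f$ and
$W_{\eta,q}f$ are in $L^p(w)$.
\end{lemma}

\begin{proof}
Let $\nu$ be carried by $B$. If $j\leq l$ and $a_j(x)\neq0$, then
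$2^{-j}\geq\max\{2^{-l},d(x,B)\}$. Summing a geometric series we get
$\sum_{j\leq l}a_j^q\leq C(B,l)(\nu(B)V_B^{-s})^q$, and the first claim
follows from Lemma~\ref{lem:tail}(3).

If $d\nu=f\,d\mu$, then $M_\eta f$ is bounded, so it is in $L^p(w)$ by
the same lemma. Since $a_j(x)\leq\|f\|_\infty\,\mu(B_j(x))^\eta$, the
function $\sum_{j>0}a_j^q$ is bounded and has bounded support. The terms
with $j\leq0$ are covered by the first claim.
\end{proof}

\section{Proof of the sufficiency}\label{sec:suff}

In this section we prove the following result.

\begin{prop}\label{prop:suff}
Suppose that $w$ satisfies \eqref{eq:content} with $\beta>s$, and let
$0<q\leq1$. Then for every measure $\nu$,
\[ \|W_{\eta,q}\nu\|_{L^p(w)}\leq C\|M_\eta\nu\|_{L^p(w)}. \]
\end{prop}

We first make some reductions. By Lemma~\ref{lem:discrete} and monotone
convergence, we may assume that $\nu$ is carried by a ball, and it is
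enough to estimate
\[ W=\Big(\sum_{j\leq l}a_j^q\Big)^{1/q} \]
with a constant independent of $l$. We may also assume that
$M_\eta\nu\in L^p(w)$; then $W\in L^p(w)$ by Lemma~\ref{lem:finite}. By
Lemma~\ref{lem:discrete}(2), $W^q$ is dominated by $K$ dyadic sums. Fix
one grid, and consider only those cubes $Q\in\D^t(l)$ with $\nu(Q)>0$.
This family contains the ancestors of each of its members.

\subsection*{The Calder\'on--Zygmund decomposition}
Define the height $H(Q)$ to be the integer part of $\log_2a_Q$. Since
$\nu$ is finite, $a_R\to0$ as $R$ increases through the ancestors of a
given cube. We call $F$ a principal cube if $H(F)>H(R)$ for every
ancestor $R$ of $F$. These are the Calder\'on--Zygmund cubes, that is,
the maximal cubes with $a_F\geq2^k$ for some $k\in\Z$. Every cube $Q$
has a smallest principal cube $\pi(Q)$ among itself and its ancestors,
and $H(Q)\leq H(\pi(Q))$.

For $i,n\geq0$, let $\cS_{i,n}$ be the set of cubes $Q$ such that
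\begin{itemize}
\item $H(Q)=H(\pi(Q))-i$;
\item exactly $n$ ancestors $R$ of $Q$ satisfy $\pi(R)=\pi(Q)$ and
$H(R)=H(Q)$.
\end{itemize}
Every cube belongs to exactly one of these families.

\begin{lemma}\label{lem:packing}
If $P,P'\in\cS_{i,n}$ and $P$ is an ancestor of $P'$, then
$H(P')>H(P)$. Furthermore, there exists $n_0\geq1$, depending only on
$X$ and $\eta$, such that if $n\geq n_0$, then for every Borel set $E$,
\begin{equation}\label{eq:packing}
\sum_{P\in\cS_{i,n},\,P\subset E}\nu(P)^p\leq C\nu(E)^p .
\end{equation}
\end{lemma}

\begin{proof}
Let $F'=\pi(P')$. If $\pi(P)=F'$, then $H(P)=H(P')$, and $P'$ has more
ancestors of the kind counted above than $P$ does. This is impossible,
so $P$ is an ancestor of $F'$. Hence $H(F')>H(\pi(P))$, which is the
first claim.

The cube $P'$ lies at least $n$ generations below $F'$, and
$a_{P'}\leq2a_{F'}$. By \eqref{eq:gen},
\[
\nu(P')\leq2\left(\frac{\mu(P')}{\mu(F')}\right)^s\nu(F')
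\leq Cb^{-\kappa_1sn}\nu(P)\leq\frac12\nu(P),
\]
provided that $n\geq n_0$. Thus the masses of the cubes in $\cS_{i,n}$
that contain a given point decrease geometrically. Since $p>1$,
\[
\sum_{P\in\cS_{i,n},\,P\subset E}\nu(P)^p
=\int_E\sum_{P\in\cS_{i,n},\,P\subset E}\nu(P)^{p-1}\chi_P\,d\nu
\leq C\nu(E)^p. \qedhere
\]
\end{proof}

Define $g_{i,n}=\sup_{Q\in\cS_{i,n}}a_Q\chi_Q$. By the first part of
Lemma~\ref{lem:packing}, the cubes in $\cS_{i,n}$ that contain a given
point have distinct heights. Therefore,
\begin{equation}\label{eq:split}
\sum_{Q\in\D^t(l)}a_Q^q\chi_Q\leq C\sum_{i,n\geq0}g_{i,n}^q .
\end{equation}
We will estimate $g_{i,n}$ in two ways.

\subsection*{The estimate by the maximal function}
If $Q\in\cS_{i,n}$, then $a_Q\leq2^{1-i}a_{\pi(Q)}$, and
$a_{\pi(Q)}\leq CM_\eta\nu$ on $\pi(Q)$. Hence,
\begin{equation}\label{eq:first}
\|g_{i,n}\|_{L^p(w)}\leq C2^{-i}\|M_\eta\nu\|_{L^p(w)}.
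\end{equation}

\subsection*{The estimate by the potential}
We claim that there exists $\theta>0$ such that
\begin{equation}\label{eq:second}
\|g_{i,n}\|_{L^p(w)}\leq C2^{-\theta n}\|W\|_{L^p(w)}.
\end{equation}
By Lemma~\ref{lem:discrete}(2), $g_{i,n}\leq CW$, so we may assume that
$n\geq2n_0$. Let $m$ be the integer part of $n/2$. Each $Q\in\cS_{i,n}$
has exactly one ancestor $P\in\cS_{i,m}$ with $\pi(P)=\pi(Q)$. Let
$\cE(P)$ be the set of cubes $Q$ associated with $P$ in this way. They
are pairwise disjoint, they lie at least $m$ generations below $P$, and
they satisfy $a_P/2\leq a_Q\leq2a_P$. Thus
\[
\sum_{Q\in\cE(P)}\mu(Q)^s\leq\frac2{a_P}\sum_{Q\in\cE(P)}\nu(Q)
\leq2\mu(P)^s ,
\]
and so by \eqref{eq:gen},
\[
\cH^\beta\Big(\bigcup_{Q\in\cE(P)}Q\Big)
\leq C\sum_{Q\in\cE(P)}\mu(Q)^\beta
\leq Cb^{-\kappa_1(\beta-s)m}\mu(B_P)^\beta .
\]
If we apply \eqref{eq:content} in the ball $B_P$ and then use
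Lemma~\ref{lem:tail}(1), we get
\begin{align}
\int_Xg_{i,n}^p\,dw
&\leq C\sum_{P\in\cS_{i,m}}a_P^p\sum_{Q\in\cE(P)}w(Q)\notag\\
&\leq Cb^{-\varepsilon\kappa_1(\beta-s)m}
\sum_{P\in\cS_{i,m}}a_P^p\,T(B_P)\notag\\
&\leq Cb^{-\varepsilon\kappa_1(\beta-s)m}
\int_X\sum_{P\in\cS_{i,m}}\frac{\nu(P)^p}{V_{B_P}(x)^{sp}}\,dw(x).
\label{eq:marc}
\end{align}

We estimate the last integrand pointwise. Fix $x$. For each $P$, let $j$
be the largest integer such that $j\leq l$ and
$2^{-j}\geq C_1\ell(P)+d(x,x_P)$. Since $C_1\ell(P)\geq2^{-l}$, the two
sides of the last inequality are comparable. Therefore
$P\subset B_j(x)$ and $V_{B_P}(x)^s\geq ch_j(x)$. We group the cubes
according to $j$ and apply \eqref{eq:packing}:
\begin{align*}
\sum_{P\in\cS_{i,m}}\frac{\nu(P)^p}{V_{B_P}(x)^{sp}}
&\leq C\sum_{j\leq l}\frac1{h_j(x)^p}
\sum_{P\in\cS_{i,m},\,P\subset B_j(x)}\nu(P)^p\\
&\leq C\sum_{j\leq l}a_j(x)^p\leq CW(x)^p .
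\end{align*}
The last step holds because $q\leq p$. Together with \eqref{eq:marc}
this proves \eqref{eq:second}.

\subsection*{Conclusion of the proof}
The geometric mean of \eqref{eq:first} and \eqref{eq:second} is summable
in both indices. By \eqref{eq:split} and Minkowski's inequality in
$L^{p/q}(w)$,
\[
\Big\|\sum_{Q\in\D^t(l)}a_Q^q\chi_Q\Big\|_{L^{p/q}(w)}
\leq C\sum_{i,n\geq0}2^{-(i+\theta n)q/2}\,
\|M_\eta\nu\|_{L^p(w)}^{q/2}\|W\|_{L^p(w)}^{q/2}.
\]
If we sum over the $K$ grids, we get
\[
\|W\|_{L^p(w)}\leq C\|M_\eta\nu\|_{L^p(w)}^{1/2}\|W\|_{L^p(w)}^{1/2}.
\]
Since $\|W\|_{L^p(w)}<\infty$, Proposition~\ref{prop:suff} follows.

\section{Proof of the necessity}\label{sec:nec}

In this section $w$ is a non-zero measure with finite tails. Define its
densities, without and with tails, by
\[
u_j(x)=\frac{w(B_j(x))}{h_j(x)},\qquad
U_k(x)=\frac{T(B_k(x))}{h_k(x)}
=\sum_{j\leq k}\left(\frac{h_k(x)}{h_j(x)}\right)^{p-1}u_j(x).
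\]
Let $u_k^*=\sup_{j\geq k}u_j$ and $U_k^*=\sup_{j\geq k}U_j$. Clearly
$u_k\leq U_k$. Put $\Lambda=2^{\kappa_2s}$ and
$\gamma=2^{-\kappa_1s(p-1)}$, and note that $\gamma<1$ because $p>1$. By
\eqref{eq:RD}, for $k\leq l$,
\begin{gather}
u_l\leq C\Lambda^{l-k}u_k,\label{eq:growth}\\
U_l\leq C\gamma^{l-k}U_k+C\sum_{k<j\leq l}\gamma^{l-j}u_j .
\label{eq:recursion}
\end{gather}
Further, by Lemma~\ref{lem:tail}(2), for each $L\geq1$,
\begin{equation}\label{eq:slow}
U_l(y)\approx U_k(x)\quad\text{if } |l-k|\leq L
\text{ and } d(x,y)\leq L2^{-k},
\end{equation}
with constants that depend on $L$.

The argument goes through the following qualitative property. It says
that at most points the density is large at only a bounded number of
scales.

\begin{itemize}
\item[(P)] For all $\epsilon>0$ and $0<\tau\leq1$ there exists $N$ such
that for all $z\in X$ and $k\in\Z$,
\[
w\Big(\big\{x\in B_k(z):\#\{j\geq k:u_j(x)>\tau U_k(z)\}\geq N\big\}\Big)
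\leq\epsilon\,T(B_k(z)).
\]
\end{itemize}

\subsection*{The test function}

\begin{lemma}\label{lem:test}
Suppose that for some $0<q<\infty$ and all bounded $f\geq0$ with bounded
support,
\begin{equation}\label{eq:weak}
\sup_{\lambda>0}\lambda^pw(\{W_{\eta,q}f>\lambda\})
\leq C\int_X(M_\eta f)^p\,dw .
\end{equation}
Then $w$ satisfies \textup{(P)}.
\end{lemma}

\begin{proof}
Let $B=B_k(z)$ and $\nu=(\tau U_k(z))^{-1}w|_{2B}$. Then
$\nu(X)\leq C\tau^{-1}\mu(B)^s$. If $x\in B$, $j\geq k$ and
$u_j(x)>\tau U_k(z)$, then $a_j(x)>1$. By monotone convergence it is
enough to bound, independently of $l$, the measure of the set of
$x\in B$ such that $a_j(x)>1$ for at least $N$ indices $k\leq j\leq l$.

By Theorem~\ref{thm:dyadic}, each such point lies in at least $cN$ cubes
$Q$ of one of the grids with $a_Q\geq c$. The generations of these cubes
lie in an interval $[g_0,g_1]$ that depends only on $k$ and $l$, with
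$b^{-g_0}\approx2^{-k}$. Fix a grid $\D^t$, and let $E$ be the set of
points of $B$ for which this happens in $\D^t$. It will suffice to
estimate $w(E)$.

Call the cubes of $\D^t_{g_0}$ that meet $B$ top cubes. There are at
most $C$ of them, and they satisfy $\mu(Q)\approx\mu(B)$ and
$a_Q\leq C/\tau$. Let $\cT$ be the finite family consisting of the top
cubes and their descendants down to generation $g_1$. For $Q\in\cT$, let
$m_Q$ be the largest of $1$, $a_Q$, and the numbers $a_R$, where
$R\in\cT$ is an ancestor of $Q$. Define
\[
\phi(Q)=\frac{\nu(Q)}{m_Q},\qquad
e(Q)=\phi(Q)-\sum_{Q'}\phi(Q'),\qquad
f=\sum_{Q\in\cT}\frac{e(Q)}{\mu(Q)}\chi_Q,
\]
where $Q'$ runs through the children of $Q$ in $\cT$, if there are any.
Since $m_{Q'}\geq m_Q$, we have
$0\leq e(Q)\leq\phi(Q)\leq\mu(Q)^s$. The function $f$ is bounded and is
supported in a fixed dilate of $B$.

The sum of $e$ over a cube $R\in\cT$ and its descendants telescopes to
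$\phi(R)$. Hence, by \eqref{eq:gen},
\begin{equation}\label{eq:frostman}
\phi(R)\leq\int_Rf\,d\mu
\leq\mu(R)^s+\mu(R)\sum_{Q\text{ ancestor of }R}\mu(Q)^{-\eta}
\leq C\mu(R)^s .
\end{equation}
The upper bound holds in fact for every $R\in\D^t$. If the generation of
$R$ is at least $g_0$, the same computation applies. Otherwise,
$\int_Rf\,d\mu\leq C\mu(R)^s$ because $R$ contains at most $C$ top
cubes. Any ball is covered by at most $C$ cubes of $\D^t$ of comparable
measure, so $M_\eta f\leq C$. By Lemma~\ref{lem:tail},
\begin{equation}\label{eq:upper}
\int_X(M_\eta f)^p\,dw\leq CT(B).
\end{equation}

Now fix $x\in E$. By Lemma~\ref{lem:discrete} and the lower bound in
\eqref{eq:frostman},
\[
W_{\eta,q}f(x)^q\geq c\sum_{Q\in\cT,\,Q\ni x}\Big(\frac{a_Q}{m_Q}\Big)^q .
\]
Let $m_*$ be the largest value of $m_Q$ in this sum. Since $x\in E$, the
sum is at least $cNm_*^{-q}$. On the other hand, $m_Q\leq C/\tau$ for
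the top cube, and by \eqref{eq:gen} $m_Q$ increases by at most a fixed
factor when we pass to a child. Each time that it does increase, the new
cube satisfies $a_Q=m_Q$. So at least $c\log(\tau m_*)-C$ terms of the
sum are equal to $1$. It follows that on $E$,
\[
(W_{\eta,q}f)^q\geq L(N):=c\inf_{m\geq1}
\max\big\{cNm^{-q},\,c\log(\tau m)-C\big\}.
\]
For fixed $\tau$, $L(N)\to\infty$ as $N\to\infty$. By \eqref{eq:weak}
and \eqref{eq:upper}, $w(E)\leq CL(N)^{-p/q}T(B)$, and (P) follows.
\end{proof}

From now on we assume only that $w$ satisfies (P). We first show that
the density seldom increases by a large factor, and then that on average
it decays.

\subsection*{The growth of the density}

\begin{lemma}\label{lem:rise}
There exists $\delta_0>0$ such that for every ball $B=B_k(z)$ and every
$\lambda\geq1$,
\[
w(\{x\in B:u_k^*(x)>\lambda U_k(z)\})\leq C\lambda^{-\delta_0}w(2B).
\]
\end{lemma}

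\begin{proof}
Write $U=U_k(z)$ and let $t=AU$, where $A\geq1$ is a large constant that
we will fix below. By \eqref{eq:slow} we may assume that
$u_k\leq U_k\leq t$ on $B$. For $x\in B$ with $u_k^*(x)>t$, let $j(x)>k$
be the first index $j\geq k$ such that $u_j(x)>t$. By
\eqref{eq:recursion}, $U_{j(x)-1}(x)\leq C_2t$, where $C_2\geq1$ does
not depend on $A$.

Select balls $B_{j(x)}(x)$ in order of decreasing radius, at each stage
taking a maximal family that is pairwise disjoint and disjoint from the
balls already chosen. We get pairwise disjoint balls
$B^i=B_{k_i}(z_i)\subset2B$, $k_i=j(z_i)$, such that
\begin{equation}\label{eq:stop}
U_{k_i-1}(z_i)\leq C_2t,\qquad
T(2B^i)\leq Cth_{k_i}(z_i)\leq Cw(B^i).
\end{equation}
Each $x\in B$ with $u_k^*(x)>t$ lies in some $2B^i$ with
$k_i\leq j(x)$, and then $u_k^*(x)=u^*_{k_i-1}(x)$. Hence, if
$\lambda\geq C_2A$,
\begin{equation}\label{eq:incl}
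\{x\in B:u_k^*>\lambda U\}\subset\bigcup_i
\Big\{x\in2B^i:u^*_{k_i-1}>\frac{\lambda}{C_2A}U_{k_i-1}(z_i)\Big\}.
\end{equation}

If $y\in B^i$, then $B^i\subset B_{k_i-1}(y)$, so
$u_{k_i-1}(y)\geq cAU$. By \eqref{eq:slow} there is a constant $C_3$
such that $U_{k-1}(z)\leq C_3U$ and $u_{k-1}\leq C_3U$ on $2B$. By
\eqref{eq:growth}, $u_j(y)>C_3U$ for all $j$ in an interval of at least
$c\log A-C$ integers that ends at $k_i-1$. This interval cannot contain
$k-1$, so it lies in $\{j\geq k\}$. We apply (P) to the ball
$2B=B_{k-1}(z)$ with $\tau=1$. Given $\epsilon>0$, if $A$ is large
enough, then
\[
\sum_iT(2B^i)\leq C\sum_iw(B^i)\leq C\epsilon\,T(B).
\]
Fix $\epsilon$ and $A$ so that the last term is at most $T(B)/2$.

Let $\Gamma(\lambda)$ be the supremum, over all $k$ and $z$, of
$w(\{x\in B:u_k^*>\lambda U\})/T(B)$. Then $\Gamma\leq1$, and by
\eqref{eq:incl}, $\Gamma(\lambda)\leq\frac12\Gamma(\lambda/(C_2A))$ for
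$\lambda\geq C_2A$. Therefore $\Gamma(\lambda)\leq C\lambda^{-\delta_0}$
for some $\delta_0>0$. Finally, we use \eqref{eq:incl} once more. By
\eqref{eq:stop} and disjointness, $\sum_iT(2B^i)\leq Cw(2B)$, and this
gives the desired estimate when $\lambda\geq C_2A$. For smaller
$\lambda$ it is trivial.
\end{proof}

Fix $\delta=\min\{1,\delta_0/4\}$. By \eqref{eq:recursion},
$U_k^*\leq C(U_k+u_k^*)$. If we integrate the estimate in
Lemma~\ref{lem:rise}, we get that for $B=B_k(z)$,
\begin{equation}\label{eq:moment}
\int_B(U_k^*)^a\,dw\leq CU_k(z)^a\,w(2B),\qquad a\in\{\delta,2\delta\}.
\end{equation}

We will need to add up local estimates of this kind. Given a Borel set
$E$ and $r>0$, let $E^{(r)}=\{x:d(x,E)<r\}$. If $\{z_i\}$ is a maximal
$2^{-k}$-separated subset of $E$, then the balls $B_k(z_i)$ cover $E$,
and their dilates by a fixed factor $L$ have bounded overlap. So by
\eqref{eq:slow},
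\begin{equation}\label{eq:sum}
\sum_iU_k(z_i)^\delta\,w(LB_k(z_i))
\leq C\int_{E^{(L2^{-k})}}U_k^\delta\,dw,\qquad L\in\{2,4\}.
\end{equation}
In particular, \eqref{eq:moment} implies that
\begin{equation}\label{eq:global}
\int_E(U_k^*)^\delta\,dw\leq C\int_{E^{(2^{1-k})}}U_k^\delta\,dw .
\end{equation}

\subsection*{The decay of the density}

\begin{lemma}\label{lem:drop}
For every $\epsilon>0$ there exists $m\geq1$ such that for every ball
$B=B_k(z)$,
\[ \int_BU_{k+m}^\delta\,dw\leq\epsilon\,U_k(z)^\delta\,w(4B). \]
\end{lemma}

\begin{proof}
Write $U=U_k(z)$. If $k<l\leq k+m$, then $U_{k+m}\leq U_l^*$ and
$B^{(2^{1-l})}\subset2B$. So by \eqref{eq:global}, after changing
$\epsilon$ by a constant factor, it is enough to find $m$ such that for
each $B$ there is some $l$ with $k<l\leq k+m$ and
\begin{equation}\label{eq:goal}
\int_{2B}U_l^\delta\,dw\leq\epsilon\,U^\delta w(4B).
\end{equation}
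We consider two cases, depending on a small constant $\rho>0$.

First suppose that $w(4B)\leq\rho T(B)$, so that the tail dominates.
Then $u_k\leq C\rho U$ on $2B$. By \eqref{eq:growth},
\eqref{eq:recursion} and \eqref{eq:slow}, for $n\geq1$,
\[
U_{k+n}\leq C(\gamma^n+\Lambda^n\rho)U\quad\text{on }2B .
\]
Fix $n$, and then $\rho$, so that the righthand side is at most
$\epsilon^{1/\delta}U$. Then \eqref{eq:goal} holds with $l=k+n$. We will
take $m\geq n$.

Now suppose that $w(4B)>\rho T(B)$. Since $\delta\leq1$, by
\eqref{eq:recursion} we have on $2B$ that
\[
\sum_{l=k+1}^{k+m}U_l^\delta\leq CU^\delta+C\sum_{l=k+1}^{k+m}u_l^\delta .
\]
Apply (P) to the ball $2B$ with parameters $\epsilon'$ and $\tau$. Let
$N$ be the resulting integer and $Z\subset2B$ the exceptional set. Then
\[ w(Z)\leq\epsilon'T(2B)\leq C\epsilon'\rho^{-1}w(4B), \]
and on $2B$,
\[
\sum_{l=k+1}^{k+m}u_l^\delta
\leq Cm\tau^\delta U^\delta+(N+m\chi_Z)(U_{k-1}^*)^\delta .
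\]
We integrate over $2B$. To the last term we apply \eqref{eq:moment} for
the ball $2B$, using the Cauchy--Schwarz inequality on $Z$. This yields
\[
\frac1m\sum_{l=k+1}^{k+m}\int_{2B}U_l^\delta\,dw
\leq C\bigg(\tau^\delta+\frac{N+1}{m}
+\Big(\frac{\epsilon'}{\rho}\Big)^{1/2}\bigg)U^\delta w(4B).
\]
Choose $\tau$ and $\epsilon'$ small, and then $m\geq n$ large, so that
the righthand side is at most $\epsilon\,U^\delta w(4B)$. These choices
do not depend on $B$, and at least one term of the average satisfies
\eqref{eq:goal}.
\end{proof}

\begin{prop}\label{prop:nec}
If $w$ satisfies \textup{(P)}, then it satisfies conditions \textup{(3)}
and \textup{(4)} of Theorem~\textup{\ref{thm:main}}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:drop} and \eqref{eq:sum}, we can fix $m$ such that for
every Borel set $E$ and every $k$,
\[
\int_EU_{k+m}^\delta\,dw\leq\frac12\int_{E^{(2^{2-k})}}U_k^\delta\,dw .
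\]
Let $B=B_k(z)$ and $U=U_k(z)$. We iterate this inequality $i$ times. The
widths of the successive neighborhoods add up to at most $2^{3-k}$, so
\[
\int_BU_{k+im}^\delta\,dw\leq2^{-i}\int_{9B}U_k^\delta\,dw
\leq C2^{-i}U^\delta T(B).
\]
The intermediate scales are controlled by \eqref{eq:slow}. Hence, with
$\theta=1/(2m)$,
\begin{equation}\label{eq:decay}
\int_B\sum_{j\geq0}2^{\theta j}u_{k+j}^\delta\,dw\leq CU^\delta T(B).
\end{equation}
By Lemma~\ref{lem:tail}(2), it is enough to prove (3) and (4) for balls
of the form $B=B_k(z)$. For these, \eqref{eq:energy} is immediate from
\eqref{eq:decay} and doubling.

To prove \eqref{eq:content}, let
\[ \beta=s+\min\Big\{\eta,\frac{\theta}{\delta\kappa_2}\Big\}. \]
Fix a Borel set $E\subset B$ and a covering of $E$ by balls $B^i$ that
meet $E$, and put $\xi=\sum_i(\mu(B^i)/\mu(B))^\beta$. We will show that
$w(E)\leq C\xi^{\delta/2}T(B)$. Since $w(E)\leq T(B)$, we may assume
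that $\xi$ is so small that every radius $r_i$ is at most $2^{-k-1}$.
Let $\lambda=\xi^{-1/2}$, and call $B^i$ heavy if
\[
w(B^i)>\lambda\Big(\frac{\mu(B^i)}{\mu(B)}\Big)^\beta T(B).
\]
The balls that are not heavy have total mass at most $\xi^{1/2}T(B)$.

Suppose that $x\in E$ lies in a heavy ball $B^i$. Choose $j\geq0$ with
$2r_i\leq2^{-k-j}<4r_i$. Then $B^i\subset B_{k+j}(x)$, and these balls
have comparable $\mu$-measure. By \eqref{eq:RD},
\[
u_{k+j}(x)\geq c\lambda U\Big(\frac{\mu(B^i)}{\mu(B)}\Big)^{\beta-s}
\geq c\lambda U\,2^{-j\kappa_2(\beta-s)}
\geq c\lambda U\,2^{-\theta j/\delta}.
\]
So the integrand in \eqref{eq:decay} is at least $c(\lambda U)^\delta$
at $x$. By Chebyshev's inequality, the set of such points has mass at
most $C\lambda^{-\delta}T(B)$. Thus $w(E)\leq C\xi^{\delta/2}T(B)$. If
we take the infimum over all coverings, we get \eqref{eq:content} with
$\varepsilon=\delta/2$.
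\end{proof}

\subsection*{Proofs of the main theorems}
Both results are trivial if $w=0$, so we assume that $w\neq0$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Recall that $I_\eta f\approx W_{\eta,1}f$. By
Proposition~\ref{prop:suff}, (3) implies (1), and by Chebyshev's
inequality, (1) implies (2). By Lemma~\ref{lem:test}, (2) implies (P),
and by Proposition~\ref{prop:nec}, (P) implies both (3) and (4).

It remains to show that (4) implies (P). If we apply \eqref{eq:energy}
to $2B$, where $B=B_k(z)$, then by doubling
\[
\int_B\sum_{j\geq k}u_j^\delta\,dw\leq CU_k(z)^\delta T(B).
\]
Hence the set in (P) has mass at most $C\tau^{-\delta}N^{-1}T(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:wolff}}]
Suppose that (3) holds, and let $q=\min\{1,q_1\}$. By
Lemma~\ref{lem:discrete}, $W_{\eta,q_1}\nu\leq CW_{\eta,q}\nu$ and
$M_\eta\nu\leq CW_{\eta,q_2}\nu$. So \eqref{eq:wolff} follows from
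Proposition~\ref{prop:suff}.

Conversely, suppose that \eqref{eq:wolff} holds, and let $f\geq0$ be
bounded with bounded support. Put $\vartheta=q_1/q_2\in[0,1)$. By
Lemma~\ref{lem:discrete},
$W_{\eta,q_2}f\leq C(W_{\eta,q_1}f)^\vartheta(M_\eta f)^{1-\vartheta}$.
Hence, by H\"older's inequality,
\[
\|W_{\eta,q_1}f\|_{L^p(w)}
\leq C\|W_{\eta,q_1}f\|_{L^p(w)}^{\vartheta}
\|M_\eta f\|_{L^p(w)}^{1-\vartheta}.
\]
The lefthand side is finite by Lemma~\ref{lem:finite}, so
\eqref{eq:weak} holds with $q=q_1$. Condition (3) now follows from
Lemma~\ref{lem:test} and Proposition~\ref{prop:nec}.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $X=\R^n$, $\mu$ is Lebesgue measure, $\eta=\alpha/n$ and
$\sigma=n-\alpha$. Our first example shows that the tail cannot be
omitted and that its exponent cannot be increased. Examples with the
analogous property for $C_p$ weights are due to Kahanp\"a\"a and
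Mejlbro~\cite{KM}.

\begin{example}\label{ex:holes}
Fix $p>n/\sigma$. Let $x_k=10ke_1$, $k\geq1$, and let
$0<\rho_k\leq1/4$ with $\rho_k\to0$. Define the weight
\[
w=\chi_{\R^n\setminus\bigcup_kB(x_k,1)}
+\sum_k\rho_k^{\sigma p-n}\chi_{B(x_k,\rho_k)} .
\]
Then $0\leq w\leq1$, so $w$ has finite tails for all exponents greater
than or equal to $p$. We claim that \eqref{eq:MW} holds for $p$ and
fails for every $p_1>p$.

Let $B$ be a ball of radius $r$ and let $E\subset B$. If $B$ is not
contained in any $B(x_k,1)$, then $w(2B)\geq c|B|$ and $w(E)\leq|E|$.
Otherwise, we may assume that $B$ meets $B(x_k,\rho_k)$, and we have
$w(E)\leq\rho_k^{\sigma p-n}|E|$. If $r\leq\rho_k$, then
$w(2B)\geq c\rho_k^{\sigma p-n}|B|$. If $r>\rho_k$, then the annulus
$1<|x-x_k|<2$ gives
$T(B)\geq cr^{\sigma p}\geq c\rho_k^{\sigma p-n}|B|$. In every case
$w(E)\leq C(|E|/|B|)T(B)$, so \eqref{eq:content} holds with
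$\beta=\varepsilon=1$.

Now let $p_1>p$, $r=\rho_k^{p/p_1}$, $B=B(x_k,r)$ and
$E=B(x_k,\rho_k)$, with $k$ large. The tail of $B$ with exponent $p_1$
is at most $C(\rho_k^{\sigma p}+r^{\sigma p_1})\leq Cw(E)$. Since
$\rho_k/r\to0$, \eqref{eq:content} fails for $p_1$.
\end{example}

Condition (4) is convenient for singular measures. For Bernoulli
measures it shows that only the dimension matters.

\begin{example}\label{ex:bernoulli}
Let $\pi_1,\dots,\pi_{2^n}$ be positive numbers with sum $1$. Let $w$ be
the $\Z^n$-periodic measure that gives mass $1$ to each dyadic unit
cube, and that divides the mass of each dyadic cube of side at most $1$
among its children in these proportions. Its dimension is
$\Delta=-\sum_i\pi_i\log_2\pi_i$. Fix $p>n/\sigma$, so that the tails
are finite. Then \eqref{eq:MW} holds if and only if $\Delta>n-\alpha$.

To see this, for a dyadic cube $Q$ let
\[
S(Q)=\sum_{Q'\subset Q}\Big(\frac{w(Q')}{\ell(Q')^\sigma}\Big)^\delta w(Q'),
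\]
where the sum is over the standard dyadic subcubes. If we compare each
ball with the nearby dyadic cubes of about the same size, we see that
the lefthand side of \eqref{eq:energy} is at most $C\sum_QS(Q)$, where
the sum has boundedly many terms and $\ell(Q)\approx r_B$,
$d(Q,B)\leq Cr_B$. It is infinite for a large ball if
$S([0,1)^n)=\infty$.

Passing from one generation to the next multiplies the sum of the terms
in $S(Q)$ by $2^{-\alpha\delta}$ above the unit scale, and by
\[ \psi(\delta)=2^{\sigma\delta}\sum_i\pi_i^{1+\delta} \]
below it. The function $\psi$ is convex, $\psi(0)=1$, and
$\psi'(0)=(\sigma-\Delta)\log2$. If $\Delta>\sigma$, then
$\psi(\delta)<1$ for small $\delta$. Hence $S(Q)$ is comparable to its
first term, and \eqref{eq:energy} holds. If $\Delta\leq\sigma$, then
$\psi(\delta)\geq1$ for every $\delta>0$, and \eqref{eq:energy} fails.
\end{example}

Finally, we show that the gain in dimension is lost when $p=1$.

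\begin{example}\label{ex:p1}
Let $\omega\neq0$ be a Cantor measure, carried by a compact set of
Hausdorff dimension $\sigma$, such that
$\omega(B(x,r))\leq Cr^\sigma\log^{-2}(1/r)$ for $r<1/2$. Fix
$0<a<\sigma$ and let $dw=|x|^{a-n}\,dx+d\omega$. This measure has finite
tails for $p=1$. It does not satisfy (3), since it charges a set of
dimension $n-\alpha$.

However, $I_\eta\omega(y)\leq C(1+|y|)^{-\sigma}$, and the potential of
$|x|^{a-n}$ is a multiple of $|y|^{a-\sigma}$. Thus
$I_\eta w(y)\leq C|y|^{a-\sigma}$. By Fubini's theorem, for $f\geq0$,
\begin{align*}
\int I_\eta f\,dw&\leq C\int f(y)|y|^{a-\sigma}\,dy\\
&=C\int\bigg(\frac1{|x|^{\sigma}}\int_{|y|<|x|}f(y)\,dy\bigg)|x|^{a-n}\,dx
\leq C\int M_\eta f\,dw .
\end{align*}
So \eqref{eq:MW} holds with $p=1$.
\end{example}

\end{document}
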